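# Beyond the Test Field: a sharp bound on black hole growth in AdS with time dependent boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** I study the dilaton in Lorentzian AdS with an arbitrary time dependent boundary value $\phi(t)$, in spherical or planar symmetry and with full backreaction. An explicit function of the horizon radius must increase by at least $\int|\dot\phi|^2\,\mathrm dt$. The coefficient is optimal and agrees with hydrodynamics, so viscous heating is an exact lower bound at every amplitude and speed. Global AdS collapses under driving above an explicit threshold. If the gauge coupling goes to zero in finite time, along any profile, the mass diverges and the classical bulk ends in a curvature singularity.

## 1 Introduction

Analytic work on AdS with a time dependent boundary dilaton usually relies on a small parameter. Copsey [1] treated the dilaton as a test field. He estimated that finite changes of the dual gauge coupling make finite black holes, and suggested that a vanishing coupling makes a big crunch. Backreaction was later included for small amplitudes [2], for slow driving of a black brane [3] and of global AdS [4], and for abrupt quenches of relevant operators [5]. Outside these limits the evidence is mostly numerical [6, 7, 8]. Nonperturbative bounds on entropy production are known for instantaneous quenches in two dimensions [9], but they relate initial and final states and do not involve the history of a coupling.

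Here I ask how small the black hole can be kept when that history is given. For slow driving, hydrodynamics gives a dissipation rate proportional to $\dot\phi^2$. One might hope to do better far from equilibrium, since energy can flow back out through the boundary and effective viscosities can depart strongly from their equilibrium values [10]. This turns out to be impossible. Start with a black hole of radius $R_0$ in $AdS_{d+1}$ and write $n=d-1$. I will show that the apparent horizon radius at advanced time $v$ obeys

$$
F(R)-F(R_0)\ \ge\ \int_0^v|\dot\phi|^2\,\mathrm dt,\qquad F(R)=\frac n2\left[(n+1)R-\frac{k(n-1)}{R}\right], \tag{1.1}
$$

where $k=1$ for a spherical boundary and $k=0$ for a flat one. No expansion is involved, and the coefficient cannot be improved.

The same argument applies when the coupling is sent to zero. Exact singular solutions are known for special profiles [11], and gauge theory arguments indicate that the injected energy diverges [12]. I will prove divergence of the bulk mass and curvature for every profile, with an explicit rate.

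I first set out the field equations and the class of solutions considered. I then derive (1.1) from a one-form whose exterior derivative has a definite sign. Examples follow, including exact nonlinear solutions which approach equality. After that I treat the energy, collapse from empty AdS and the crunch, and close with some open questions.

## 2 The backreacted equations and the local mass

Set the AdS radius to one. The field equations are

$$
R_{\mu\nu}=-d\,g_{\mu\nu}+\partial_\mu\Psi\cdot\partial_\nu\Psi,\qquad D^\mu\partial_\mu\Psi=0. \tag{2.1}
$$

The field $\Psi$ may take values in any complete Riemannian manifold, whose metric defines the dot product and the covariant derivative $D$. For the type IIB axio-dilaton $\tau$ this metric is $|\mathrm d\tau|^2/2(\mathrm{Im}\,\tau)^2$. Take

$$
\mathrm ds^2=-\Omega^2\,\mathrm du\,\mathrm dv+r^2\,\mathrm d\Sigma_k^2 ,
$$

where $\mathrm d\Sigma_k^2$ is the unit $n$-sphere or flat $n$-space and $\Omega,r,\Psi$ depend on $(u,v)$. Both null coordinates increase to the future. I call a surface of constant $v$ a *cone*. It is ingoing, and $v$ is the time at which it leaves the boundary.

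With $M(r)=r^{n+1}+kr^{n-1}$, (2.1) gives

$$
\partial_u(\Omega^{-2}r_u)=-\frac rn\,\Omega^{-2}|\Psi_u|^2,\qquad \partial_v(\Omega^{-2}r_v)=-\frac rn\,\Omega^{-2}|\Psi_v|^2, \tag{2.2}
$$

$$
\partial_u(r^{n-1}r_v)=\partial_v(r^{n-1}r_u)=-\tfrac14\Omega^2M'(r), \tag{2.3}
$$

$$
D_v\Psi_u=D_u\Psi_v=-\frac n{2r}\,(r_u\Psi_v+r_v\Psi_u). \tag{2.4}
$$

The remaining Einstein equation follows from the Bianchi identity.

Near the boundary $r_u<0$, and by (2.2) this persists along each cone. Define the Misner–Sharp mass $m$ and the redshift $N$ by

$$
f\equiv-4\Omega^{-2}r_ur_v=r^2+k-\frac m{r^{n-1}},\qquad N=-\frac{\Omega^2}{2r_u}.
$$

Then $r_v=Nf/2$, and in the coordinates $(v,r)$ the two dimensional metric is $-N^2f\,\mathrm dv^2+2N\,\mathrm dv\,\mathrm dr$. A point is untrapped, marginal or trapped according as $f$ is positive, zero or negative.

Subscripts $r$ and $m$ will denote partial derivatives of functions of $(r,m)$. Introduce

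$$
\partial_+=\frac{\partial_v}{r_v},\quad \partial_-=\frac{\partial_u}{r_u},\quad P=\partial_+\Psi,\quad Q=\partial_-\Psi,\quad c=\frac{r^nf}{n},\quad h=\frac{f_r}{f}.
$$

Equations (2.2)–(2.4) imply

$$
\partial_+m=c|P|^2,\qquad \partial_-m=c|Q|^2,\qquad \partial_-\log N=\frac rn|Q|^2, \tag{2.5}
$$

$$
r_{uv}=h\,r_ur_v,\qquad \partial_+|Q|^2=-\frac nr\,Q\cdot(P+Q)-2h|Q|^2. \tag{2.6}
$$

I use $\partial_+$ only in the untrapped region. The equations involving $\partial_-$ hold everywhere.

The boundary conditions are that, as $r\to\infty$, locally uniformly in $v$,

$$
N\to1,\qquad f/r^2\to1,\qquad \Psi\to\phi(v),\qquad r^2P\to\dot\phi,\qquad r^2Q\to-\dot\phi. \tag{2.7}
$$

These are the leading terms of the Fefferman–Graham expansion [13] with boundary metric $-\mathrm dt^2+\mathrm d\Sigma_k^2$. They allow $m$ to diverge at infinity, as it does while the coupling changes.

By a solution I mean a smooth development of data on the cone $v=0$, subject to (2.7) for $0\le v<t_*$. It therefore contains the causal past of each of its points back to $v=0$. Traced to the past, an ingoing ray reaches the boundary, and an outgoing ray reaches $v=0$ or a regular center, where $m=0$. Nothing is assumed about how rays end in the future. I mainly consider two initial states, both with constant $\Psi$:

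- **(I)** Schwarzschild–AdS with horizon radius $R_0>0$ and $d\ge2$, the initial cone extending inside the horizon.
- **(II)** Global AdS with $d\ge3$, for which $k=1$ and $R_0=0$.

Three standard facts [14, 15] follow from the equations.

(a) By (2.5) and (2.7), $0<N\le1$.

(b) If $p$ is untrapped, so is the outgoing ray to its past, by (2.2), and so is the cone between $p$ and the boundary, by (2.3). A cone contains at most one marginal point, and everything inside that point is trapped.

(c) In the untrapped region $m$ is nondecreasing with $r$ in both null directions. On a cone with a marginal point, $m$ is smallest at that point, because $\partial_-m$ is $f$ times a nonnegative quantity.

In both (I) and (II) it follows that $m\ge M(R_0)$ everywhere. We may therefore define the *Schwarzschild radius* $R$ at any point by

$$
m=M(R).
$$

Untrapped points have $r>R$, and on the apparent horizon $r=R$.

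## 3 Bounding horizon growth in Lorentzian $AdS_{d+1}$ with time dependent boundary conditions

Let $s=(R/r)^n$. For an untrapped point $p$ define

$$
\mathcal E(p)=\int_{r(p)}^\infty\frac{f\,|Q|^2}{1-s}\,\mathrm dr\ \ge 0,
$$

where the integral runs along the cone through $p$. It converges by (2.7).

The basic result holds for any initial data. *Let $p_1$ and $p_2$ be untrapped points on one outgoing ray, at advanced times $v_1<v_2$, with $R(p_1)>0$. Then*

$$
\big[F(R)-\mathcal E\big](p_2)-\big[F(R)-\mathcal E\big](p_1)\ \ge\ \int_{v_1}^{v_2}|\dot\phi|^2\,\mathrm dt. \tag{3.1}
$$

*For $k=0$ one may also take $R(p_1)=0$. In case (I), (1.1) holds at every point of the cone $v$, whether trapped or not.*

The proof is an energy estimate with the roles of space and time exchanged, a familiar device for waves in one dimension [16]. The new ingredient is a weight which depends on the local mass. Put

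$$
\alpha=r_v\,\mathrm dv,\qquad \beta=-r_u\,\mathrm du.
$$

Then

$$
\mathrm dr=\alpha-\beta,\qquad \mathrm dm=c\,(|P|^2\alpha-|Q|^2\beta),\qquad \mathrm d\beta=h\,\alpha\wedge\beta,\qquad \alpha\wedge\beta=\tfrac12Nf\,\mathrm dr\wedge\mathrm dv.
$$

On the untrapped region consider

$$
\omega=f\left(\frac{|P|^2}{1+s}\,\alpha+\frac{|Q|^2}{1-s}\,\beta\right)=a\,\mathrm dm+b\,|Q|^2\beta, \tag{3.2}
$$

where

$$
a(r,m)=\frac n{r^n+R^n},\qquad b(r,m)=\frac{2f}{1-s^2}.
$$

Differentiating the second expression and using (2.5) and (2.6),

$$
\frac{\mathrm d\omega}{\alpha\wedge\beta}=c\,a_r\,(|P|^2-|Q|^2)+(b_r-hb)|Q|^2-\frac{nb}{r}\,Q\cdot(P+Q)+c\,b_m|P|^2|Q|^2.
$$

Since $s_r=-ns/r$,

$$
c\,a_r=-\frac{nf}{r(1+s)^2},\qquad b_r-hb=-\frac{4nfs^2}{r(1-s^2)^2}.
$$

The quadratic term in $Q$ thus has coefficient $-nf/r$ times

$$
-\frac1{(1+s)^2}+\frac{4s^2}{(1-s^2)^2}+\frac2{1-s^2}=\frac1{(1-s)^2}.
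$$

The quadratic terms form a perfect square, and we obtain the identity

$$
\mathrm d\omega=\left(-\frac{nf}{r}\left|\frac P{1+s}+\frac Q{1-s}\right|^2+c\,b_m\,|P|^2|Q|^2\right)\alpha\wedge\beta. \tag{3.3}
$$

The quartic term comes from backreaction, and it too has the right sign. To see this, write $\xi=s^2$, which increases with $m$ at fixed $r$. Then

$$
b=2r^2\,\frac{1-\xi^{(n+1)/2n}}{1-\xi}+2k\,\frac{1-\xi^{(n-1)/2n}}{1-\xi}.
$$

Both exponents lie in $[0,1]$. Each fraction is therefore the slope of a chord of a concave function, taken between $\xi$ and $1$, and is nonincreasing in $\xi$. Hence

$$
b_m\le0,\qquad b\le2(r^2+k), \tag{3.4}
$$

and $\mathrm d\omega\le0$ in the orientation $\mathrm dr\wedge\mathrm dv$.

At $R=0$ the function $a$ need not be differentiable in $m$, but this is harmless. The function $b$ is $C^1$ there, and $a\,\mathrm dm=\mathrm d\Lambda-\Lambda_r\,\mathrm dr$ with $\Lambda=\int^m a\,\mathrm dm$. Both $\Lambda$ and $\Lambda_r$ are $C^1$, so Stokes' theorem applies with the same $\mathrm d\omega$.

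Now integrate over the region bounded by the ray $p_1p_2$, the cones $v_1$ and $v_2$, and a large radius $r=L$. By (b) this region is untrapped. On $r=L$ we have $\alpha=\beta=\frac12Nf\,\mathrm dv$. By (2.7), $s\to0$ and $\omega\to|\dot\phi|^2\mathrm dv$ as $L\to\infty$. On a cone $\alpha=0$, and the inward integral of $\omega$ tends to $\mathcal E$. Stokes' theorem gives

$$
\int_{v_1}^{v_2}|\dot\phi|^2\,\mathrm dt+\mathcal E(p_2)\ \le\ \mathcal E(p_1)+\int_{p_1}^{p_2}\omega.
$$

On the outgoing ray $\beta=0$, $\mathrm dm\ge0$ and $r>R$. Therefore

$$
\omega=a\,\mathrm dm\le\frac{nM'(R)}{2R^n}\,\mathrm dR=\mathrm dF(R),
$$

which proves (3.1).

In case (I), take $p_2$ to be any untrapped point and $p_1$ on the initial cone, where $R=R_0$ and $\mathcal E=0$. Dropping $\mathcal E(p_2)$ gives (1.1). It extends to marginal points by continuity and to trapped points by (c). The same argument applies to the Poincaré vacuum, with $k=0$ and $R_0=0$.

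## 4 Examples

Consider first $\mathcal N=4$ Yang–Mills theory in flat space, initially at temperature $T_0$. Assign the temperature $T=(n+1)R/4\pi$ to the apparent horizon or to the final equilibrium state. For any history of the complex coupling, (1.1) becomes

$$
T-T_0\ \ge\ \frac1{12\pi}\int\frac{|\dot\tau|^2}{(\mathrm{Im}\,\tau)^2}\,\mathrm dt. \tag{4.1}
$$

With an equals sign this is the heating law at leading order in the derivative expansion of [3].

The result also covers pure gravity. Replace $\mathrm d\Sigma_0^2$ by $\gamma_{ij}(u,v)\,\mathrm dx^i\mathrm dx^j$ with $\det\gamma=1$. The usual toroidal reduction turns the vacuum equations into those of Section 2, with target $SL(n)/SO(n)$ and target metric $\frac14\mathrm{tr}(\gamma^{-1}\mathrm d\gamma)^2$. Then $|\dot\phi|^2=\sigma_{ij}\sigma^{ij}$, where $\sigma_{ij}=\frac12\dot\gamma_{ij}$ is the shear of the boundary metric, and

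$$
T-T_0\ \ge\ \frac1{2\pi n}\int\sigma_{ij}\sigma^{ij}\,\mathrm dt. \tag{4.2}
$$

In first order hydrodynamics the energy density grows at the rate $2\eta\,\sigma_{ij}\sigma^{ij}$. For a conformal fluid whose ratio of viscosity to entropy density is $1/4\pi$ [17], this gives exactly the right side of (4.2). That ratio has been interpreted as a rate of entropy production in linear response [18]. Equation (4.2) shows that it bounds the total heating under strong homogeneous shears such as those of [6].

I now show in two ways that the coefficient is optimal. The first uses perturbation theory about any black hole of type (I). By (2.5), $m_v=2r^n|\Psi_v|^2/nN$. To second order in the amplitude, the total change in $F$ is therefore $\int|\Psi_v|^2\mathrm dv$, evaluated for the linear solution on the unperturbed horizon. At zero frequency the regular solution is constant, so the horizon amplitude of the ingoing mode tends to its boundary amplitude, as in [19]. The ratio of the two sides of (1.1) thus tends to one for weak, slow driving, at every $R_0$.

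The second way is exact. *For $k=0$ and every $K>0$ there is a smooth exterior solution with $\phi=-K\log|t|$, $t<0$. Along its event horizon the ratio of the two sides of (3.1) is $1+O(K^{-2})$.*

I use a logarithmic scaling ansatz like the one Christodoulou used in flat space [20]. The case $K^2=n/(n-1)$ is, in another conformal frame, the flat cosmology studied for $d=4$ in [11]. Let $x=\log(r|v|/z_0)$, with $z_0$ to be fixed, and set

$$
\Psi=-K\log|v|+\psi(x),\qquad \frac{Nr|v|}2=A(x),\qquad \frac{Nf|v|}{2r}=W(x).
$$

Write $q=\psi'$ and $Y=(W-1)q$. Then $rQ=q$, $rP=(K+Y)/W$ and $f/r^2=W/A$. The last equation of (2.5), together with (2.3) and (2.4), becomes

$$
A'=\Big(1+\frac{q^2}n\Big)A,\qquad W'=(n+1)A-nW,\qquad Y'=-\frac n2\,(K+Y+Wq). \tag{4.3}
$$

The one remaining equation, $\partial_+m=cP^2$, reads

$$
C\equiv n(n+1)(A-W)-(K+Y)^2+WYq=0.
$$

Equations (4.3) imply $C'=-nC$, so it is enough to impose this at $x=0$. Take

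$$
W(0)=1,\qquad A(0)=A_0\equiv1+\frac{K^2}{n(n+1)}.
$$

Then $C=0$, and $x=0$ is the outgoing ray which approaches the boundary at $t=0$.

The system is singular there, since the last equation of (4.3) is

$$
(W-1)q'=-\big[(n+1)A-\tfrac n2\big]q-\tfrac{n}2K.
$$

Multiplying the vector field for $(A,W,q)$ by $W-1$ produces a fixed point with $A=A_0$ and $W=1$. Its eigenvalues are $0$, $-(n+1)A_0+n/2<0$ and $(n+1)A_0-n>0$. The first two belong to the invariant plane $W=1$. The unstable manifold is therefore a smooth curve transverse to that plane, and it gives a solution smooth through $x=0$.

For $x>0$ we have $A\ge A_0e^x$. Also $A>W$, because $(A-W)'\ge-n(A-W)$. Hence $W'\ge A$, and so $W-1\ge A_0(e^x-1)$. The equation for $Y$ is

$$
Y'+\frac n2\,\frac{2W-1}{W-1}\,Y=-\frac{nK}2,\qquad Y(0)=0,
$$

which gives $|Y|\le nKx/2$. Thus

$$
|q|\le\frac{nK}{2A_0}\,\frac{x}{e^x-1}.
$$

The solution therefore exists for all $x>0$, and $Ae^{-x}$ tends to a limit $A_\infty$ with

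$$
\log\frac{A_\infty}{A_0}=\frac1n\int_0^\infty q^2\,\mathrm dx=O(K^{-2}).
$$

The linear equations for $W$ and $Y$ then give $W/A\to1$ and $Y\to-K/2$. With $z_0=2A_\infty$, all the conditions (2.7) hold.

On $x=0$ we have $(R/r)^{n+1}=1-1/A_0$, and so

$$
F(R)=\frac{n(n+1)A_\infty}{|v|}\Big(1-\frac1{A_0}\Big)^{1/(n+1)}=\frac{K^2+O(1)}{|v|}. \tag{4.4}
$$

By scaling, $\mathcal E$ is a nonnegative constant divided by $|v|$. The left side of (3.1) is therefore at most $(K^2+O(1))(|v_2|^{-1}-|v_1|^{-1})$. The right side is $K^2(|v_2|^{-1}-|v_1|^{-1})$, which proves the claim.

## 5 Energy, Collapse and the Crunch in $AdS_{d+1}$

Suppose the coupling traverses a path of length $\ell$ in a time $\Delta t$ and then stays constant. The final energy density is $\varepsilon=n\,m_\infty/16\pi G$, where $m_\infty$ is the limit of $m$ at the boundary. The Cauchy–Schwarz inequality gives $\int|\dot\phi|^2\mathrm dt\ge\ell^2/\Delta t$. For $k=0$, (1.1) then yields

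$$
\varepsilon\ \ge\ \frac n{16\pi G}\left(R_0+\frac{2\ell^2}{n(n+1)\Delta t}\right)^{d}. \tag{5.1}
$$

This is a thermodynamic length inequality of the kind introduced by Salamon and Berry [21], with no assumption of local equilibrium. At large amplitude the energy grows at least as $\ell^{2d}$, whereas a test field calculation is quadratic in the amplitude.

Empty global AdS needs a separate argument, since $F(0)=-\infty$. There is a physical reason for this: a slowly varying coupling can move a long way without making a horizon [4, 7]. The bound must therefore contain a threshold speed. Define

$$
\rho(v)=\frac2{n(n+1)}\int_0^v\big(|\dot\phi|^2-2n\big)\,\mathrm dt-\frac\pi2. \tag{5.2}
$$

*In case (II), if $\rho(v)>1$, then $R\ge\rho(v)$ at every point of the cone $v$.*

To prove this I cut off $\omega$ near the center and absorb the error using the redshift. Let $\chi(r)=r^2/(1+r^2)$ and

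$$
\hat a(r,m)=-\int_r^\infty\chi(r')\,a_r(r',m)\,\mathrm dr',\qquad \hat\omega=\hat a\,\mathrm dm+\chi\,b\,|Q|^2\beta-2nN\,\mathrm dv.
$$

Then $\chi a\le\hat a\le a$ and $\hat a_r=\chi a_r\le0$. Using the last equation of (2.5),

$$
\mathrm d\hat\omega=\chi\,\mathrm d\omega+N|Q|^2\big(\tfrac12\chi'\,bf-2r\big)\,\mathrm dr\wedge\mathrm dv.
$$

By (3.4), $\frac12bf\le(1+r^2)^2$, while $\chi'=2r/(1+r^2)^2$. Hence $\mathrm d\hat\omega\le0$.

Let $p$ be an untrapped point on the cone $v$. Integrate over the region between the cones $0$ and $v$ which lies outside the outgoing ray through $p$. If that ray starts at the center, the earlier part of the center completes the inner edge. The contributions are as follows.

- The initial cone contributes nothing.
- At infinity $\hat\omega\to(|\dot\phi|^2-2n)\,\mathrm dv$.
- At the center $P$ and $Q$ are bounded and $r^n\hat a\le n^2\int_1^\infty\chi(rx)\,x^{-n-1}\mathrm dx\to0$. Thus $\hat\omega\to-2nN\,\mathrm dv\le0$.
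- On the outgoing ray $\hat\omega\le\hat a\,\mathrm dm$.
- On the final cone, traversed outward, $\hat\omega=(\hat a-\chi b/c)\,\mathrm dm\le\hat a\,\mathrm dm$. Since $b/c\ge2n/r^n\ge2\hat a$, we have $\hat\omega\le0$ wherever $r\ge1$.

By Stokes' theorem the integral at infinity is at most the sum of the last three contributions. Along the ray and then outward along the final cone, $m$ increases monotonically from zero. Positive contributions arise only while $R\le R_1\equiv\max(R(p),1)$. Since $r>R$ and $\hat a$ decreases with $r$,

$$
\int_0^v\big(|\dot\phi|^2-2n\big)\,\mathrm dt\ \le\ \int_0^{R_1}\hat a\big(R,M(R)\big)\,M'(R)\,\mathrm dR.
$$

Substituting $r'=Rx$, the right side is

$$
n\int_0^{R_1}\mathrm dR\,\Big(n+1+\frac{n-1}{R^2}\Big)\int_1^\infty\chi(Rx)\,\frac{n\,x^{n-1}}{(1+x^n)^2}\,\mathrm dx.
$$

As $\chi\le1$, the term containing $n+1$ is at most $\frac12n(n+1)R_1$. In the other term extend the $R$ integral to infinity, use $\int_0^\infty\chi(Rx)R^{-2}\mathrm dR=\pi x/2$, and integrate by parts in $x$. The result is

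$$
\frac\pi2\,n(n-1)\Big(\frac12+\int_1^\infty\frac{\mathrm dx}{1+x^n}\Big)\ \le\ \frac\pi4\,n(n+1).
$$

Thus $\max(R(p),1)\ge\rho(v)$. Continuity and (c) extend this to the whole cone, which proves the claim.

The threshold speed $\sqrt{2n}$ is probably not optimal, but it has the right size. For $d=3$ it equals $2$. The horizonless pumping solutions found numerically in [7] reach $|\dot\phi|\approx1.11$ in the present normalization.

A cone with $\rho(v)>1$ cannot reach a regular center, where $m=0$. It remains to see that it contains a horizon. *In a maximal development, every cone in case (I) contains a marginal point. In case (II), a cone with $\rho(v)>1$ contains one unless it ends on the outgoing Cauchy horizon of a singularity at the center.* The exception allows for naked singularities of the Choptuik type [22].

This is the usual extension argument (compare [23]). Suppose the cone is untrapped up to its end at $u=u_1$, and suppose the ray $u=u_1$ starts at a regular point. In case (I) it must do so, because by (b) it meets $v=0$ at $r\ge R_0$. Take a small characteristic rectangle whose future vertex is the first point of this ray missing from the development.

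In the rectangle $f\ge0$ by (b), so $r$ is bounded above and away from zero by its values on the past edges. By (a), $r_v=Nf/2$ is bounded. Equation (2.3) gives

$$
\partial_v\log|r^{n-1}r_u|=\frac{NM'(r)}{2r^{n-1}},
$$

which bounds $\log|r_u|$. Gronwall's inequality applied to (2.4) then bounds $|\Psi_u|$ and $|\Psi_v|$. Equation (2.5) bounds $\log N$, and hence $\log\Omega$. The remaining Einstein equation expresses $\partial_u\partial_v\log\Omega$ in terms of these bounded quantities. So $\log r$, $\log\Omega$ and $\Psi$ are bounded in $C^1$. Local existence for this semilinear wave system extends the solution to the vertex, contradicting maximality.

Finally, suppose that

$$
t_*<\infty,\qquad \int_0^{t_*}|\dot\phi|^2\,\mathrm dt=\infty. \tag{5.3}
$$

By Cauchy–Schwarz this holds whenever the path of the coupling has infinite length. In particular it holds whenever $g_{YM}\to0$ at $t_*$. Let $R_{\min}(v)$ be the infimum of $R$ on the cone $v$, which is the apparent horizon radius when the cone has one. Equations (1.1) and (5.2) give, in both (I) and (II),

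$$
R_{\min}(v)\ \ge\ \frac2{n(n+1)}\int_0^v|\dot\phi|^2\,\mathrm dt-O(1)\ \longrightarrow\ \infty. \tag{5.4}
$$

*For $d\ge3$, every timelike geodesic along which $v\to t_*$ becomes trapped, lasts a finite proper time, and has $R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}\to\infty$ along it.*

I first show that $r$ stays bounded. On a causal curve, $\mathrm dr\le r_v\,\mathrm dv\le\frac12(1+r^2)\,\mathrm dv$. So $\arctan r-v/2$ is nonincreasing, and $r$ has a limit in $[0,\infty]$. By (2.2) and (2.6), the two dimensional Hessian of $r$ is

$$
\nabla_a\nabla_br\,\mathrm dx^a\mathrm dx^b=-\tfrac12f_r\,\Omega^2\,\mathrm du\,\mathrm dv-\frac rn\big(|\Psi_u|^2\mathrm du^2+|\Psi_v|^2\mathrm dv^2\big). \tag{5.5}
$$

For a geodesic with proper time $\lambda$ and transverse (angular) momentum $J$, this implies

$$
\frac{\mathrm d^2r}{\mathrm d\lambda^2}\le-\frac{f_r}2\Big(1+\frac{J^2}{r^2}\Big)+\frac{fJ^2}{r^3}\le-r+\frac{kJ^2}{r^3},
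$$

where I used $m\ge0$. If $r\to\infty$, the right side would eventually stay below $-1$, which would bound $r$ above. Hence $r$ is bounded.

By (5.4), $m\to\infty$ along the geodesic, so $f\to-\infty$. In the trapped region $\mathrm dr/\mathrm d\lambda\le-\sqrt{-f}$, and the remaining proper time is finite. If $\mathcal K$ is the Gauss curvature of the $(u,v)$ plane, the warped product formula reads

$$
R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}=4\mathcal K^2+\frac{4n}{r^2}\,\nabla_a\nabla_br\,\nabla^a\nabla^br+2n(n-1)\Big(\frac m{r^{n+1}}-1\Big)^2.
$$

As in [14], the middle term is nonnegative, because the $uu$ and $vv$ components of (5.5) have the same sign. The last term diverges, which completes the proof. No such observer can be continued through $v=t_*$ in any $C^2$ extension of the metric.

For $\phi=\phi_1(t_*-t)^{-j}$ with $j>0$, (5.4) gives

$$
R_{\min}\ \ge\ \big(1+o(1)\big)\,\frac{2\,\phi_1^2\,j^2}{n(n+1)(2j+1)}\,(t_*-v)^{-(2j+1)}.
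$$

The test field estimate of [1] has exponent $j$ in place of $2j+1$. For the double pole considered there, the exponent rises from $2$ to $5$. For $g_{YM}^2\propto(t_*-t)^\kappa$ in $AdS_5$, the leading term of the bound is $\kappa^2/[12(t_*-v)]$. The scaling solutions (4.4) attain this power, and approach this coefficient at large $\kappa$.

## 6 Future Directions

The bounds obtained here are lower bounds for smooth, symmetric, classical solutions. I have not proved that every smooth bounded source produces a global solution of finite energy, which would be the nonlinear form of the finiteness statement in [1]. I have also not decided whether the singularity produced by (5.3) is always spacelike. The best threshold speed in (5.2) is unknown, and it would be interesting to learn whether it is set by the pumping solutions of [7].

The most useful extension would remove the symmetry. The weight in (3.2) is built from the Misner–Sharp mass, so some other quasilocal mass would have to take its place.

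In string theory, corrections become important before the coupling actually vanishes. The results above show that classical gravity does not avoid the singularity for any profile, so a bounce would have to come from those corrections. For equilibrium initial and final states, (4.1) and (4.2) involve only field theory quantities. A direct derivation in the gauge theory might show what survives at finite coupling.
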